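\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\allowdisplaybreaks
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Haj}{\mathrm{HAJ}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
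\newcommand{\W}{\mathcal{W}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\limd}{\xrightarrow{d}}

\title{Treatment effect estimation on arbitrary exposure graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park and Wager proved that the Horvitz--Thompson and H\'ajek estimators of the average direct effect are asymptotically normal under anonymous interference, provided the exposure graphs converge to a kernel and satisfy conditions on density and degrees. In this paper, we prove a Berry--Esseen bound for both estimators that holds on every exposure graph, with no convergence, degree or non-degeneracy assumption. The graph enters only through the load of each unit, which is one plus the sum of the reciprocal degrees of its neighbors. For the Horvitz--Thompson estimator and any treatment probability other than $1/2$, the bound is attained up to a constant on every graph. We then show that $\sqrt n$-asymptotic normality holds for all outcome functions if and only if the loads have bounded mean square and the largest load is $o(\sqrt n)$. For convergent populations, the technical conditions of Park and Wager can be replaced by uniform integrability of the squared loads, and this condition is also necessary. The same criterion applies to Benjamini--Schramm limits, for which we identify the limiting variance.
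\end{abstract}

\section{Introduction}

In the design-based analysis of a network experiment, the units, their potential outcomes and the exposure graph are fixed, and only the treatments are random. Under anonymous interference, each outcome is a function of the unit's own treatment and of the treated fraction of its neighbors \citep{Manski}. On a dense graph almost all pairs of outcomes are then dependent, so central limit theorems for locally dependent sums do not apply.

\citet{PW} handle this difficulty with graph limits. They assume that the graphs and the outcome functions converge jointly, and they couple the fixed population to the random-graph model of \citet{LW}. This gives $\sqrt n$-asymptotic normality of the Horvitz--Thompson and H\'ajek estimators of the average direct effect. Besides convergence, their theorem requires polynomially growing degrees, a minimum degree comparable to the average degree, and fourth-moment bounds on the degrees and on the limit kernel. Their simulations suggest that some of these requirements are unnecessary, and they ask what replaces the kernel when degrees are bounded.

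In this paper, we show that normality does not depend on any of these assumptions. What matters is the \emph{load}
\[
b_j=1+\sum_{i\sim j}\frac1{\deg(i)}
\]
of each unit $j$. Our main result, Theorem \ref{Main}, holds for every graph on $n$ vertices and all smooth outcome functions. If $\sigma_n/n$ is the standard error, it bounds the Kolmogorov distance between either standardized estimator and the normal law by a constant multiple of
\[
\min\bigg\{\frac{\max_j b_j}{\sigma_n},\ \frac{\sum_j b_j^3}{\sigma_n^3}\bigg\}.
\]
These are the classical bounds for a sum of \emph{independent} variables of sizes $b_1,\dots,b_n$, and neither can be improved. Theorem \ref{Exact} gives necessary and sufficient conditions for asymptotic normality. Convergence of the population is needed only to identify the limiting variance. Theorem \ref{Limit} does this for kernel limits and for local limits under a single condition, which we show to be necessary.

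\subsection{Related Work}

The closest results are Theorem 1 of \citet{PW}, recalled in Section \ref{conv_sec}, and Theorem 4 of \citet{LW}. The former builds on the graph limit theory of \citet{LS} and \citet{BCCZ}. We use the notion of convergence of Park and Wager, and the variance formula in the kernel case is due to Li and Wager. Our proofs use neither central limit theorem. In the random-graph setting, \citet{CHY} give a Berry--Esseen-type approximation for the H\'ajek estimator that also allows dependent treatments.

Much of the design-based theory restricts neighborhood sizes \citep{SAH,Leung,GD}. \citet{LLL} allow large degrees in a model that is additive in the treatments, with coefficients that may vary across neighbors. Loads already appear in their work: they assume that the column sums of the row-normalized adjacency matrix are $o(\sqrt n)$. They further assume that this matrix has bounded operator norm, that the density vanishes, and that the variance is of order $1/n$. \citet{YZL} treat covariate-adjusted estimators under bounded loads and vanishing density. Park and Wager also describe work of Lu and coauthors on uniformly bounded neighborhood interference, which reaches dense graphs through smoothness and influence restrictions. Our comparison is only with the version cited above.

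Our method belongs to the family of second-order Poincar\'e inequalities \citep{Ch08,Ch09,KRT,ERTZ}; see \citet{MP} for related conditions on first and second differences. We use the martingale covariance identity of \citet{DH}, which \citet{Dung} combined with Stein's method. We also use the monotonicity argument of \citet{SZ}, adapted to binary variables by \citet{ERTZ}. The error terms in such inequalities are usually estimated through the full discrete gradient, whose norm can be far larger than the standard deviation. We estimate them through martingale differences instead, and this removes the need for a lower bound on the variance.

\section{Model and Preliminaries}

Section \ref{setting_sec} fixes the setup, Section \ref{load_sec} introduces loads, and Section \ref{conv_sec} recalls two notions of convergence.

\subsection{Problem Setting}\label{setting_sec}

Let $G_n$ be a simple undirected graph on $[n]$, identified with its adjacency matrix. Treatments $W_1,\dots,W_n$ are independent $\mathrm{Ber}(\pi)$ variables with $\pi\in(0,1)$ fixed. Write $Z_i=W_i-\pi$ and $s^2=\pi(1-\pi)$. The observed outcomes are
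\[
Y_i=f_i(W_i,R_i),\qquad R_i=\sum_{j}P_{ij}W_j,\qquad P_{ij}=\frac{G_n(i,j)}{d_i},\qquad d_i=\deg(i)\vee1 .
\]
Each $f_i$ belongs to the class
\[
\F=\big\{f:\{0,1\}\times[0,1]\to\R\ :\ |f|\le C,\ |f'|\le C,\ f'(w,\cdot)\text{ is $C$-Lipschitz}\big\},
\]
where $C>0$ is fixed and primes denote derivatives in the last argument. This contains the class of \citet{PW}, who bound three derivatives. A finite population is a pair $(G_n,v_n)$ with $v_n=(f_1,\dots,f_n)$.

Let $\mu_w=n^{-1}\sum_i\E f_i(w,R_i)$. The average direct effect is $\overline\tau_n=\mu_1-\mu_0$. The Horvitz--Thompson (HT) and H\'ajek estimators are
\[
\hat\tau_n^{\HT}=\frac1n\sum_i\frac{Z_i}{s^2}Y_i,\qquad
\hat\tau_n^{\Haj}=\frac{\sum_iW_iY_i}{\sum_iW_i}-\frac{\sum_i(1-W_i)Y_i}{\sum_i(1-W_i)},
\]
where $Z_i/s^2=W_i/\pi-(1-W_i)/(1-\pi)$, and $\hat\tau_n^{\Haj}=0$ if an arm is empty. Define the centered variables
\[
F^{\HT}=n(\hat\tau_n^{\HT}-\overline\tau_n),\qquad F^{\Haj}=\sum_i\frac{Z_i}{s^2}(Y_i-\mu_{W_i}).
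\]
The second is the usual linearization of $n(\hat\tau_n^{\Haj}-\overline\tau_n)$ in its denominators. A statement about $\hat\tau_n$, $F_n$ and $\sigma_n^2=\Var(F_n)$ applies to either estimator, with $F_n=F^{\HT}$ or $F_n=F^{\Haj}$ accordingly.

Throughout, $N$ is a standard normal variable independent of everything else, $\Phi$ is its distribution function, and $\dK(X,X')=\sup_x|\P(X\le x)-\P(X'\le x)|$. We write $|\cdot|_p$ for the $\ell^p$ norm of a vector and $\norm{\cdot}_p$ for the $L^p$ norm of a random variable or function. The letter $K$ denotes a positive constant that depends only on $C$ and $\pi$ and may change between occurrences. For a function $F$ of $W$, we let $D_jF$ be its value with $W_j=1$ minus its value with $W_j=0$.

\subsection{The Load of a Unit}\label{load_sec}

\begin{definition}[Load]
The load of unit $j$ is $b_j=1+c_j$, where $c_j=\sum_iP_{ij}$.
\end{definition}

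Thus $c_j$ is the total change in the treated fractions of other units when $j$ is treated. The rows of $P$ sum to at most one, so $\sum_jb_j\le2n$ on every graph. On a regular graph every load is at most $2$, whatever the degree. A load is large only when a unit has many neighbors of much smaller degree.

One outcome function will serve as a test case. If every unit has
\begin{equation}\label{eq:test}
f^\circ(w,x)=\tfrac C2(w+\pi-1)x,\qquad\text{then}\qquad F^{\HT}=F^{\Haj}=\tfrac C2\sum_jc_jZ_j ,
\end{equation}
because $(Z_i/s^2)f^\circ(W_i,R_i)=CR_i/2$. Note that $f^\circ$ also lies in the class of Park and Wager.

\subsection{Finite Population Convergence}\label{conv_sec}

We identify vectors in $\R^n$ with step functions on $[0,1]$, and $n\times n$ matrices with step functions on $[0,1]^2$. A kernel is a symmetric, nonnegative, integrable function on $[0,1]^2$, and a graphon is a kernel bounded by one. The cut norm is $\norm{\A}_\square=\sup_{S,T}|\int_{S\times T}\A|$.

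\begin{definition}[Kernel convergence; \citealp{PW}]\label{def:kernel}
Let $\L$ be a kernel, $\ell:[0,1]\to\F$ be measurable, and $\rho_n\in(0,1]$. The populations converge to $(\L,\ell)$ at scale $\rho_n$ if, after relabeling the units, $\norm{\rho_n^{-1}G_n-\L}_\square\to0$ and $\norm{v_n(\cdot,w,x)-\ell(\cdot,w,x)}_1\to0$ for every $(w,x)$.
\end{definition}

Let $\lambda(v)=\int_0^1\L(u,v)\,du$. When $\lambda>0$ almost everywhere, we may define
\[
\mathcal R(u)=\frac{\ell(u,1,\pi)}{\pi}+\frac{\ell(u,0,\pi)}{1-\pi},\qquad
\mathcal Q(u)=\int_0^1\L(u,v)\frac{\ell'(v,1,\pi)-\ell'(v,0,\pi)}{\lambda(v)}\,dv,
\]
along with the possibly infinite variances
\begin{equation}\label{eq:Vkernel}
V^{\HT}=s^2\norm{\mathcal R+\mathcal Q}_2^2,\qquad V^{\Haj}=s^2\norm*{\mathcal R-\textstyle\int\mathcal R+\mathcal Q}_2^2 .
\end{equation}
These agree with the expressions in Theorem 1 of \citet{PW}. That theorem states that $\sqrt n(\hat\tau_n-\overline\tau_n)\limd N(0,V)$ under Definition \ref{def:kernel} and the following conditions:
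\begin{enumerate}[label=(P\arabic*)]
\item $\rho_n=1$ or $\rho_n\to0$, and $\liminf\log\rho_n/\log n>-1$;
\item $\L\in L^4$ and $\inf_v\int_0^1\min\{1,\L(u,v)\}\,du>0$;
\item $\sum_i\deg(i)^4=O(n^5\rho_n^4)$ and $\min_i\deg(i)=\Omega(n\rho_n)$.
\end{enumerate}

For graphs whose typical degree stays bounded, we use the marked form of the convergence of \citet{BS}.

\begin{definition}[Local convergence]\label{def:local}
Mark each vertex $i$ by $f_i$. Let $(G,v,o)$ be a random, locally finite, $\F$-marked graph with root $o$. The populations converge locally to $(G,v,o)$ if, for every $r$, the marked ball of radius $r$ around a uniformly chosen unit converges in distribution to the marked ball around $o$. Two balls are close if some rooted isomorphism makes their marks close in the supremum norm.
\end{definition}

To define variances in this case, assign independent $\mathrm{Ber}(\pi)$ treatments $W$ to the vertices of $G$. Obtain $W^t$ by keeping each treatment with probability $t$ and redrawing it otherwise, independently across vertices. Put
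\[
\xi(W)=D_o\sum_{i=o\text{ or }i\sim o}\frac{Z_i}{s^2}Y_i,\qquad \overline a=\E\left[\frac{f_o(1,R_o)}\pi+\frac{f_o(0,R_o)}{1-\pi}\right],
\]
and
\begin{equation}\label{eq:Vlocal}
V^{\HT}=s^2\int_0^1\E\big[\xi(W)\xi(W^t)\big]dt,\qquad V^{\Haj}=s^2\int_0^1\E\big[(\xi(W)-\overline a)(\xi(W^t)-\overline a)\big]dt .
\end{equation}
Here we average over the treatments first, which gives a nonnegative quantity, and then over the graph. Only the ball of radius two is involved.

\section{Central Limit Theorems}

For $\beta\in[0,\infty)^n$ and $\sigma>0$, define
\[
\Lambda(\beta,\sigma)=\inf_{\theta\ge0}\bigg\{\frac\theta\sigma+\frac1{\sigma^3}\sum_{j:\beta_j>\theta}\beta_j^3\bigg\}.
\]
Our main theorem is a finite-sample statement with no condition on the graph.

\begin{theorem}\label{Main}
For every finite population $(G_n,v_n)$ with $\sigma_n>0$, the HT and H\'ajek estimators satisfy
\[
\dK\left(\frac{n(\hat\tau_n-\overline\tau_n)}{\sigma_n},N\right)\le K\Lambda(b,\sigma_n)\le K\min\bigg\{\frac{\max_jb_j}{\sigma_n},\ \frac{\sum_jb_j^3}{\sigma_n^3}\bigg\}.
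\]
\end{theorem}

For example, with bounded loads both estimators are asymptotically normal whenever $\sigma_n\to\infty$, however slowly. If $\sigma_n^2$ is at least of order $n$, then $\max_jb_j=o(\sqrt n)$ alone gives normality, and $\sum_jb_j^3=O(n)$ gives the rate $n^{-1/2}$. The bound is optimal in the following sense.

\begin{proposition}\label{Sharp}
Consider the HT estimator.
\begin{enumerate}[label=(\alph*)]
\item Let $\pi\ne1/2$. On every graph there are outcome functions with $\sigma_n=Cs|b|_2/2$ for which the distance in Theorem \ref{Main} is at least $K^{-1}\sum_jb_j^3/\sigma_n^3$.
\item Let $\pi$ be arbitrary and $k,r\ge1$. On $k$ disjoint stars with $r$ leaves each, there are outcome functions with $\sigma_n=Csr\sqrt k/2$ for which the distance is at least $K^{-1}\max_jb_j/\sigma_n$.
\end{enumerate}
\end{proposition}

We next give exact conditions for normality, first for a sequence of graphs and then for a sequence of populations.

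\begin{theorem}\label{Exact}
The following hold for each of the two estimators.
\begin{enumerate}[label=(\alph*)]
\item For any sequence of graphs $G_n$, these statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item for every choice of $v_n\in\F^n$, the sequence $\sqrt n(\hat\tau_n-\overline\tau_n)$ is tight and all its subsequential limits are centered, possibly degenerate, normal laws;
\item $\sum_jb_j^2=O(n)$ and $\max_jb_j=o(\sqrt n)$.
\end{enumerate}
\item For any sequence of populations with $\sum_jb_j^2=O(\sigma_n^2)$,
\[
\frac{n(\hat\tau_n-\overline\tau_n)}{\sigma_n}\limd N\qquad\text{if and only if}\qquad\max_j\frac{\E[(D_jF_n)^2]}{\sigma_n^2}\to0 .
\]
\end{enumerate}
\end{theorem}

Part (b) is an analogue of the Lindeberg--Feller theorem. To identify the limiting variance of a convergent sequence, we need slightly more than (ii).

\begin{condition}[Uniform Integrability]\label{UI}
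We require $\displaystyle\lim_{M\to\infty}\limsup_{n\to\infty}\frac1n\sum_jb_j^2\,1\{b_j>M\}=0$.
\end{condition}

\begin{theorem}\label{Limit}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The populations converge to $(\L,\ell)$ at some scale, $\lambda>0$ almost everywhere, and $V$ is given by \eqref{eq:Vkernel}.
\item The populations converge locally, and $V$ is given by \eqref{eq:Vlocal}.
\end{enumerate}
Under Condition \ref{UI}, both estimators satisfy $\sigma_n^2/n\to V$ and
\begin{equation}\label{eq:CLT}
V<\infty,\qquad\sqrt n(\hat\tau_n-\overline\tau_n)\limd N(0,V).
\end{equation}
Conversely, suppose that Condition \ref{UI} fails. Then \eqref{eq:CLT} fails, for each estimator, for the convergent sequence obtained by keeping the graphs and giving every unit the outcome function $f^\circ$.
\end{theorem}

The positivity of $\lambda$ in (a) is the requirement that the denominator in $\mathcal Q$ be nonzero. Theorem \ref{Limit} contains the theorem of Park and Wager. Indeed, (P2) gives $\lambda>0$. Since $c_j\le\deg(j)/\min_id_i$, (P3) gives $\sum_jb_j^4=O(n)$, which implies Condition \ref{UI}. In their setting with $V>0$, Theorem \ref{Main} also adds the rate $n^{-1/2}$ for the estimators standardized by $\sigma_n$. Part (b) answers their question of whether a Benjamini--Schramm limit can characterize the limiting variance.

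\subsection{Proof Sketch of Theorem \ref{Main}}

We describe the main steps here. Complete proofs of all results are in the \hyperref[app]{Appendix}.

\subsubsection{Regularity of the Estimators}

A linear approximation to the estimator is not accurate when degrees are small, so we do not use one. Instead we rely on a single property.

\begin{definition}[Regularity]
For $F:\{0,1\}^n\to\R$, let $H_{jk}=\norm{D_jD_kF}_\infty$. We call $F$ $\beta$-regular if $\norm{D_jF}_\infty\le\beta_j$ and $\sum_kH_{jk}\le\beta_j$ for every $j$.
\end{definition}

For the HT estimator, $H$ is bounded entrywise by a multiple of $P+P^\top+P^\top P$. The $j$th row sum of this matrix is at most $2b_j$, because the rows of $P$ sum to at most one. Hence the load controls both the effect of $W_j$ and its total interaction with all other treatments, and $F^{\HT}$ is $Kb$-regular. The H\'ajek estimator has the same property after its denominators are truncated. Theorem \ref{Main} then follows from the next result.

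\begin{proposition}\label{General}
If $F$ is $\beta$-regular with variance $\sigma^2>0$, then $\dK\big((F-\E F)/\sigma,N\big)\le12\Lambda(\beta,\sigma)$.
\end{proposition}

\subsubsection{Separating Light and Heavy Units}

Write $F-\E F=\sum_jZ_jg_j$ as a martingale. The vector $g$ has length of order $\sigma$ in mean square, and $H$ controls how it changes with the treatments. Each error term in Stein's method can therefore be bounded by $(\max_j\beta_j)\sigma$, which must be compared with $\sigma^2$. This gives the bound $6\max_j\beta_j/\sigma$.

To obtain $\Lambda$, we condition on the treatments of the units with $\beta_j>\theta$ and apply this bound to the remaining units. The conditional variance is nearly constant, so $F$ is close in law to its conditional mean plus independent Gaussian noise. The noise smooths the indicator functions in $\dK$, and a bound for smooth test functions then handles the conditional mean with a third-moment error.

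\subsection{Random-Graph Models}

In the model of \citet{LW}, we draw independent uniform variables $U_i$, set $f_i=\ell(U_i)$, and join each pair $i,j$ independently with probability $\min\{1,\rho_n\L(U_i,U_j)\}$. Let $\underline\lambda(v)=\int_0^1\min\{1,\L(u,v)\}\,du$.

\begin{corollary}\label{Random}
Assume either that $\rho_n=1$ and $\L$ is a graphon, or that $\rho_n\to0$ and $n\rho_n\to\infty$. Let $\ell$ take values in the class of \citet{PW}. Suppose that $\lambda>0$ almost everywhere and
\begin{equation}\label{eq:qbar}
\int_0^1\left(\int_0^1\frac{\L(u,v)}{\underline\lambda(v)}\,dv\right)^2du<\infty .
\end{equation}
Then the conditional law of $\sqrt n(\hat\tau_n-\overline\tau_n)$ given the population converges weakly, in probability, to $N(0,V)$ with $V$ as in \eqref{eq:Vkernel}. In particular, the unconditional law converges as well.
\end{corollary}

Condition \eqref{eq:qbar} holds if $\L\in L^2$ and $\underline\lambda$ is bounded below, as Li and Wager assume. The expected degree may now grow arbitrarily slowly. For a graphon we have $\underline\lambda=\lambda$, and \eqref{eq:qbar} says exactly that $V$ is finite for every $\ell$. Park and Wager obtain almost sure convergence of the conditional law under their stronger conditions.

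\section{Illustrations}

\begin{example}[Half graph]
The simulations of \citet{PW} use the graph joining $i\ne j$ when $i+j>n$, which violates (P2) and (P3). Here $d_i\ge i/2$, so $c_j\le2+2\log\{n/(n-j+1)\}$ and $\sum_jb_j^3=O(n)$. Theorems \ref{Main} and \ref{Limit} therefore prove the normality that they observe. For graphs sampled from the limit graphon, the inner integral in \eqref{eq:qbar} is $-\log(1-u)$, so Corollary \ref{Random} applies.
\end{example}

\begin{example}[A hub that the limit does not see]
Attach $r=o(n)$ leaves to one vertex of a clique of size $n-r$. These graphs converge to the constant graphon $1$. The hub has $c_j=r+1$ and all other units have $c_j\le1$, so Condition \ref{UI} holds exactly when $r=o(\sqrt n)$. If $r\sim\sqrt n$ and all outcome functions equal $f^\circ$, then \eqref{eq:test} shows that the limit law is that of $\frac C2(Z_1+sN)$, which is not normal.
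\end{example}

\begin{example}[Unbalanced bipartite graph]
On the complete bipartite graph with parts of sizes $m\le n/2$ and $n-m$, the largest load has order $n/m$. If $\sqrt n\ll m\ll n$, then $\sum_jb_j^2\gg n$, and the estimators need not be $\sqrt n$-consistent. Still, by Theorem \ref{Main}, they are asymptotically normal whenever $\sigma_n^2$ is at least of order $n$.
\end{example}

\begin{example}[Bounded $\sigma_n$]\label{chi}
On the complete graph, give every unit the function $\frac C2(w+\pi-1)(x-\pi)^2$. Then $F^{\HT}$ is the centered version of $\frac C2\sum_i(R_i-\pi)^2$, which converges in law to $\frac C2s^2(N^2-1)$. Here $b_j=2$, $\sigma_n$ has order one, and $\max_j\E[(D_jF^{\HT})^2]\to0$. Thus the assumption $\sum_jb_j^2=O(\sigma_n^2)$ cannot be dropped from Theorem \ref{Exact}(b).
\end{example}

\section{Discussion}

Under smooth anonymous interference, the accuracy of the normal approximation is governed by the loads, which can be computed from the graph before the experiment is run. Density and large-scale geometry affect the variance, but they play no further role in the error bound.

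The argument extends beyond anonymous interference. For arbitrary potential outcomes with $|Y_i|\le C$, differencing $\sum_iZ_iY_i/s^2$ term by term shows that it is $K\tilde b$-regular, where
\[
\tilde b_j=1+\sum_{i\ne j}\big(\norm{D_jY_i}_\infty+\norm{D_iY_j}_\infty\big)+\sum_{i,k}\norm{D_jD_kY_i}_\infty .
\]
By Proposition \ref{General}, Theorem \ref{Main} holds for the HT estimator in this generality, with $\tilde b$ in place of $b$.

Two questions remain. First, our lower bounds concern the HT estimator, and for $\pi=1/2$ they apply to a family of graphs. We do not determine the exact rate on each individual graph in that case. Second, $\sigma_n$ depends on unobserved outcomes, and we do not address its estimation.

\newpage
\appendix

\section{Normal Approximation for Regular Functions}\label{app}

Here we prove Proposition \ref{General}. Let $F$ be any function of $W$. Let $\W_j=\sigma(W_1,\dots,W_j)$ and $g_j=\E[D_jF\mid\W_{j-1}]$. The matrix $H$ is symmetric with zero diagonal, and $|D_kg_j|\le H_{jk}$. Averaging over $W_j$ gives
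\begin{equation}\label{eq:ibp}
\E[Z_jXF]=s^2\E[XD_jF]\qquad\text{whenever $X$ does not depend on $W_j$.}
\end{equation}
The $j$th Doob martingale difference of $F$ is $Z_jg_j$, so
\begin{equation}\label{eq:clark}
F-\E F=\sum_jZ_jg_j,\qquad\Var(F)=s^2\sum_j\E[g_j^2]\le s^2\sum_j\E[(D_jF)^2].
\end{equation}
Combining the two displays, for any function $X$ of $W$ we get
\begin{equation}\label{eq:cov}
\Cov(F,X)=s^2\sum_j\E[g_jD_jX].
\end{equation}
We write $\Gamma=s^2\sum_jg_jD_jF$, so that $\E\Gamma=\Var(F)$. We often use $s^2\le1/4$.

\subsection{Light Units}

\begin{lemma}\label{light}
Let $M=\max_j\norm{D_jF}_\infty$ and let $h$ be the operator norm of $H$. If $\sigma^2=\Var(F)>0$, then
\[
\dK\big((F-\E F)/\sigma,N\big)\le(2M+4h)/\sigma .
\]
In particular, the distance is at most $6\max_j\beta_j/\sigma$ if $F$ is $\beta$-regular.
\end{lemma}

\begin{proof}
The last claim follows because the operator norm of a symmetric nonnegative matrix is at most its largest row sum. For the first claim, assume $\E F=0$ and $\sigma=1$. Let $Q=s^2|g|_2^2$, so $\E Q=1$. We write $|g|$ for the vector with entries $|g_j|$.

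\emph{Step 1: $Q$ is concentrated.} Let $g^{(k)}$ be the vector $g$ after $W_k$ is redrawn independently. Set $u=g/|g|_2$, with $u=0$ if $g=0$. Then
\[
|g|_2-|g^{(k)}|_2\le\langle u,g-g^{(k)}\rangle\le\sum_jH_{jk}|u_j|.
\]
The Efron--Stein inequality in the form $\Var(X)\le\sum_k\E[(X-X^{(k)})_+^2]$ \citep[Theorem 3.1]{BLM} gives $\Var(|g|_2)\le h^2$. With $Q'$ an independent copy of $Q$, we obtain
\begin{equation}\label{eq:Q}
\E|Q-1|\le\E|Q-Q'|\le\norm{\sqrt Q-\sqrt{Q'}}_2\,\norm{\sqrt Q+\sqrt{Q'}}_2\le2\sqrt2\,sh\le\sqrt2\,h .
\end{equation}

\emph{Step 2: replacing $D_jF$ by $g_j$.} Applying \eqref{eq:clark} to $D_jF$ gives
\[
D_jF-g_j=\sum_{k>j}Z_kA_{jk},\qquad A_{jk}=\E[D_kD_jF\mid\W_{k-1}],\qquad|A_{jk}|\le H_{jk}.
\]
Suppose that each $y_j$ is $\W_j$-measurable with $|y_j|\le|g_j|$. Then
\[
\sum_jy_j(D_jF-g_j)=\sum_kZ_k\sum_{j<k}y_jA_{jk},
\]
and the inner sum is $\W_{k-1}$-measurable. The terms of the outer sum are therefore orthogonal, and
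\[
\E\Big[\Big(\sum_jy_j(D_jF-g_j)\Big)^2\Big]\le s^2\,\E\big[\big|H|g|\big|_2^2\big]\le h^2\,\E Q=h^2 .
\]
Taking $y_j=g_j$ gives $\norm{\Gamma-Q}_2\le h/4$. Next, let $T=\sum_jZ_j|g_j|D_jF$. Taking $y_j=Z_j|g_j|$ gives
\begin{equation}\label{eq:T}
\norm T_2\le h+\Big\|\sum_jZ_j|g_j|g_j\Big\|_2=h+\Big(s^2\sum_j\E[g_j^4]\Big)^{1/2}\le h+M .
\end{equation}

\emph{Step 3: Stein's equation.} Fix $x$, and let $\varphi$ be the bounded solution of $\varphi'(y)-y\varphi(y)=1\{y\le x\}-\Phi(x)$, with $\varphi'(x)$ defined by this equation. By Lemma 2.3 of \citet{CGS}, $|\varphi'|\le1$, and $y\varphi(y)$ is nondecreasing and bounded by one in absolute value. Thus $\omega(y)=y\varphi(y)+1\{y>x\}$ is nondecreasing, $|\omega|\le2$, and
\[
|\varphi'(y')-\varphi'(y)|\le\omega(y')-\omega(y)\qquad\text{for }y\le y'.
\]
Now $D_j\varphi(F)$ is the integral of $\varphi'$ between the two values that $F$ takes as $W_j$ varies, and $F$ is one of these values. Hence
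\[
|D_j\varphi(F)-\varphi'(F)D_jF|\le D_jF\cdot D_j\omega(F).
\]
By \eqref{eq:cov}, and then by \eqref{eq:ibp} with $X=|g_j|D_jF$,
\[
\big|\E[F\varphi(F)]-\E[\Gamma\varphi'(F)]\big|\le s^2\sum_j\E\big[|g_j|\,D_jF\,D_j\omega(F)\big]=\E[T\omega(F)].
\]
Together with \eqref{eq:Q} and \eqref{eq:T}, this gives
\[
|\P(F\le x)-\Phi(x)|\le\E|1-\Gamma|+2\norm T_2\le\sqrt2\,h+h/4+2(h+M)\le2M+4h.\qedhere
\]
\end{proof}

\subsection{Heavy Units}

\begin{lemma}\label{smooth}
Let $F$ be $\beta$-regular with mean zero and variance $\sigma^2$. If $\chi$ has three bounded continuous derivatives, then $|\E\chi(F)-\E\chi(\sigma N)|\le\frac1{12}\norm{\chi'''}_\infty|\beta|_3^3$.
\end{lemma}

\begin{proof}
Let $\varphi$ satisfy $\norm{\varphi''}_\infty\le1$. Taylor's theorem gives $|D_j\varphi(F)-\varphi'(F)D_jF|\le\beta_j^2/2$. By \eqref{eq:cov},
\[
\big|\E[F\varphi(F)]-\E[\Gamma\varphi'(F)]\big|\le|\beta|_3^3/8 .
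\]
Moreover, $|D_k\Gamma|\le2s^2\sum_j\beta_jH_{jk}$ and $|D_k\varphi'(F)|\le\beta_k$. Applying \eqref{eq:cov} to $\Gamma$, and using $\beta_j\beta_k\le(\beta_j^2+\beta_k^2)/2$, we get
\[
|\Cov(\Gamma,\varphi'(F))|\le2s^4\sum_{j,k}H_{jk}\beta_j\beta_k\le|\beta|_3^3/8 .
\]
Since $\E\Gamma=\sigma^2$, it follows by scaling that $|\E[F\varphi(F)-\sigma^2\varphi'(F)]|\le\norm{\varphi''}_\infty|\beta|_3^3/4$ for general $\varphi$.

Now let $\Psi(t)=\E\chi(\sqrt tF+\sqrt{1-t}\,\sigma N)$ and $\varphi_t(y)=\E\chi'(\sqrt ty+\sqrt{1-t}\,\sigma N)$. Gaussian integration by parts gives
\[
\Psi'(t)=\frac1{2\sqrt t}\E[F\varphi_t(F)-\sigma^2\varphi_t'(F)],\qquad\norm{\varphi_t''}_\infty\le t\norm{\chi'''}_\infty .
\]
Integrating over $t\in(0,1)$ completes the proof.
\end{proof}

\begin{lemma}\label{split}
Let $F$ be $\beta$-regular and $\theta>0$. Put $J=\{j:\beta_j>\theta\}$, $B^2=\sum_{j\in J}\beta_j^2$, $m=\E[F\mid W_J]$ and $\overline v=\E\Var(F\mid W_J)$. Then $m$ is a $(\beta_j)_{j\in J}$-regular function of $W_J$. If $\overline v>0$, then
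\[
\dK\big(F,\ m+\sqrt{\overline v}\,N\big)\le\frac{9\theta}{\sqrt{\overline v}}+\frac{\theta B}{2\overline v}.
\]
\end{lemma}

\begin{proof}
Regularity is preserved when some coordinates are averaged out, and when some coordinates are fixed. This gives the first claim. Let $v=\Var(F\mid W_J)$. By the conditional form of \eqref{eq:clark},
\[
v=s^2\sum_{j\notin J}\E[\tilde g_j^2\mid W_J],\qquad\tilde g_j=\E[D_jF\mid W_J,\W_{j-1}].
\]
For $j\notin J$ and $k\in J$, we have $|\tilde g_j|\le\theta$ and $|D_k\tilde g_j|\le H_{jk}$. Hence $|D_kv|\le2s^2\theta\sum_jH_{jk}\le\theta\beta_k/2$, and \eqref{eq:clark} gives $\E|v-\overline v|\le\theta B/4$.

We claim that, for every $x$,
\[
\left|\P(F\le x\mid W_J)-\Phi\left(\frac{x-m}{\sqrt{\overline v}}\right)\right|\le\frac{9\theta}{\sqrt{\overline v}}+\frac{2|v-\overline v|}{\overline v}.
\]
This is trivial if $|v-\overline v|>\overline v/2$. Otherwise, Lemma \ref{light} applied conditionally shows that $\P(F\le x\mid W_J)$ is within $6\theta/\sqrt v\le9\theta/\sqrt{\overline v}$ of $\Phi((x-m)/\sqrt v)$. The derivative of $\Phi(y/\sqrt v)$ in $v$ is at most $1/(2v)$ in absolute value, so replacing $v$ by $\overline v$ costs at most $|v-\overline v|/\overline v$. This proves the claim, and we conclude by taking expectations.
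\end{proof}

\begin{proof}[Proof of Proposition \ref{General}]
Assume $\E F=0$ and $\sigma=1$. Given $\theta_0\ge0$, let $\theta=\theta_0+\sum_{\beta_j>\theta_0}\beta_j^3$, which is positive. It suffices to show that $\dK(F,N)\le12\theta$. In the notation of Lemma \ref{split}, we have $\sum_{j\in J}\beta_j^3\le\theta$, and so $B^2\le1$. By \eqref{eq:clark}, $\Var(m)\le1/4$, and thus $\overline v=1-\Var(m)\ge3/4$. Lemma \ref{split} gives
\[
\dK(F,m+\sqrt{\overline v}N)\le11.5\,\theta .
\]
Next, apply Lemma \ref{smooth} to $m$ with $\chi(y)=\Phi((x-y)/\sqrt{\overline v})$, for which $\norm{\chi'''}_\infty\le1$. As $\Var(m)+\overline v=1$, this gives $|\P(m+\sqrt{\overline v}N\le x)-\Phi(x)|\le\theta/12$ for every $x$.
\end{proof}

\section{Proof of Theorem \ref{Main} and Proposition \ref{Sharp}}

\begin{lemma}\label{regular}
Let $X=\sum_i\phi_i(W_i,R_i)$, where $|\phi_i|,|\phi_i'|\le A$ and each $\phi_i'(w,\cdot)$ is $A$-Lipschitz. Then $X$ is $3Ab$-regular. In particular, $F^{\HT}$ and $F^{\Haj}$ are $Kb$-regular, and $\sigma_n\le K|b|_2$.
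\end{lemma}

\begin{proof}
Switching $W_j$ changes the $j$th term by at most $2A$, and the $i$th term by at most $AP_{ij}$ for $i\ne j$. So $|D_jX|\le2A+Ac_j$. For $k\ne j$, we treat the terms $i=j$, $i=k$ and $i\notin\{j,k\}$ separately to get
\[
|D_jD_kX|\le2AP_{jk}+2AP_{kj}+A\sum_iP_{ij}P_{ik}.
\]
Since $\sum_kP_{ik}\le1$ for every $i$, the sum over $k$ is at most $2A+3Ac_j$. The bound on $\sigma_n$ follows from \eqref{eq:clark}.
\end{proof}

\begin{lemma}\label{hajek}
There is a $Kb$-regular function $F^*$ such that
\[
\P\big(F^*\ne n(\hat\tau_n^{\Haj}-\overline\tau_n)\big)\le K/n,\qquad\norm{F^*-F^{\Haj}}_2\le K|b|_2/\sqrt n .
\]
In particular, $n(\hat\tau_n-\overline\tau_n)=F_n+O_p(|b|_2/\sqrt n)$ for both estimators.
\end{lemma}

\begin{proof}
Let $\hat\pi=n^{-1}\sum_iW_i$ and
\[
X_1=\sum_i\frac{W_i}\pi(Y_i-\mu_1),\qquad X_0=\sum_i\frac{1-W_i}{1-\pi}(Y_i-\mu_0).
\]
These have mean zero and are $Kb$-regular by Lemma \ref{regular}, and $F^{\Haj}=X_1-X_0$. Fix $C^2$ functions $u_1,u_0$ on $[0,1]$ that equal $\pi/p$ and $(1-\pi)/(1-p)$, respectively, for $p\in I=[\pi/2,(1+\pi)/2]$. Define
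\[
F^*=X_1u_1(\hat\pi)-X_0u_0(\hat\pi).
\]
Then $F^*=n(\hat\tau_n^{\Haj}-\overline\tau_n)$ when $\hat\pi\in I$, and $\P(\hat\pi\notin I)\le K/n$ by Chebyshev's inequality.

Let $X=X_w$ and $U=u_w(\hat\pi)$. We have $|X|\le Kn$, $|U|\le K$, $|D_jU|\le K/n$ and $|D_jD_kU|\le K/n^2$. The product rule for differences gives $|D_j(XU)|\le Kb_j$ and
\[
|D_jD_k(XU)|\le K\left(\norm{D_jD_kX}_\infty+\frac{b_j+b_k+1}n\right).
\]
Since $\sum_kb_k\le2n$, the sum over $k$ is at most $Kb_j$. Thus $F^*$ is $Kb$-regular.

Finally, the Azuma--Hoeffding inequality applied to \eqref{eq:clark} gives $\norm X_4\le K|b|_2$. Also $\norm{U-1}_4\le K\norm{\hat\pi-\pi}_4\le K/\sqrt n$. The $L^2$ bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The second inequality follows by taking $\theta=\max_jb_j$ and $\theta=0$ in the definition of $\Lambda$. For the first, note that $\Lambda(A\beta,\sigma)\le A^3\Lambda(\beta,\sigma)$ for $A\ge1$. The HT case is then immediate from Proposition \ref{General} and Lemma \ref{regular}.

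For the H\'ajek estimator, let $\varepsilon=|b|_2/(\sqrt n\sigma_n)$. Since $\sigma_n\le K|b|_2$, we have $n^{-1/2}\le K\varepsilon$. We claim that
\begin{equation}\label{eq:eps}
\varepsilon\le K\Lambda(b,\sigma_n).
\end{equation}
Fix $\theta\ge0$. If $|b|_2^2\le2n\theta^2$, then $\varepsilon\le\sqrt2\,\theta/\sigma_n$. Otherwise $\sum_{b_j>\theta}b_j^2\ge|b|_2^2/2$, and H\"older's inequality gives
\[
\frac1{\sigma_n^3}\sum_{b_j>\theta}b_j^3\ge\frac{|b|_2^3}{2^{3/2}\sqrt n\,\sigma_n^3}\ge\frac\varepsilon K .
\]
This proves \eqref{eq:eps}. We may therefore assume that $\varepsilon$ is smaller than any given constant, as otherwise the theorem is trivial.

Let $\sigma_*^2=\Var(F^*)$. By Lemma \ref{hajek}, $|\E F^*|+|\sigma_*-\sigma_n|\le K\varepsilon\sigma_n$. In particular, we may assume $\sigma_*\ge\sigma_n/2$. It follows that
\[
\dK\left(\frac{n(\hat\tau_n^{\Haj}-\overline\tau_n)}{\sigma_n},N\right)\le\frac Kn+\dK\left(\frac{F^*-\E F^*}{\sigma_*},N\right)+\dK\left(\frac{\E F^*+\sigma_*N}{\sigma_n},N\right).
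\]
The first and last terms are at most $K\varepsilon$. The middle term is at most $12\Lambda(Kb,\sigma_*)\le K\Lambda(b,\sigma_n)$. We conclude by \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sharp}]
(a) Give every unit the function $f^\circ+Cs^2/2\in\F$. By \eqref{eq:test}, $F^{\HT}=\frac C2\sum_jb_jZ_j$. Let $x=b/|b|_2$ and $X=\sum_jx_jZ_j$. It suffices to show $\dK(X,sN)\ge|x|_3^3/K$. This is a reverse Berry--Esseen bound in the spirit of \citet{HB}, and we prove it directly.

Near zero,
\[
\zeta(t):=\log\E e^{\mathrm itZ_1}=-\frac{s^2t^2}2+\mathrm i\,\frac{s^2(2\pi-1)t^3}6+O(t^4).
\]
Let $\eta$ be the sign of $2\pi-1$. There is $t_0\in(0,1]$, depending only on $\pi$, such that $\operatorname{Re}\zeta(t)\ge-t^2$ and $t^3/K\le\eta\operatorname{Im}\zeta(t)\le t^3$ on $[0,t_0]$. For such $t$, the number $\E e^{\mathrm itX}=\exp\sum_j\zeta(tx_j)$ has modulus at least $e^{-1}$, and $\eta$ times its argument lies in $[t^3|x|_3^3/K,1]$. Therefore $\eta\,\E\sin(tX)\ge t^3|x|_3^3/K$.

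Fix a smooth probability density $p$ with compact support in $(0,t_0)$, and let $\chi(y)=\int p(t)\sin(ty)\,dt$. This is an odd Schwartz function, so $\E\chi(sN)=0$. Integration by parts gives
\[
|x|_3^3/K\le|\E\chi(X)-\E\chi(sN)|\le\dK(X,sN)\int_\R|\chi'| .
\]

(b) Give the leaves the function $f^\circ$ and the centers the zero function. Then $F^{\HT}=\frac C2r\sum_jZ_j$, where the sum is over the $k$ centers. By Chebyshev's inequality, a $\mathrm{Bin}(k,\pi)$ variable lies within $\sqrt k$ of its mean with probability at least $3/4$. It therefore has an atom of mass at least $1/(4\sqrt k)$, and the distance to any continuous law is at least $1/(8\sqrt k)$. Finally, $\max_jb_j=r+1$, so $\max_jb_j/\sigma_n\le K/\sqrt k$.
\end{proof}

\section{Proof of Theorem \ref{Exact}}

\begin{proof}[Proof of Theorem \ref{Exact}(b)]
By Lemma \ref{hajek}, it suffices to consider $F=F_n/\sigma_n$. This variable is $\beta^{(n)}$-regular with $\beta^{(n)}=Kb/\sigma_n$, and $|\beta^{(n)}|_2\le B_0$ for a constant $B_0$. We use the notation of Lemma \ref{split}.

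Suppose first that $\max_j\E[(D_jF)^2]\to0$, and fix $\theta>0$. Since $|J|\le B_0^2/\theta^2$, \eqref{eq:clark} gives $\Var(m)\le\sum_{j\in J}\E[(D_jF)^2]\to0$. Hence $\overline v\to1$, and Lemma \ref{split} gives $\limsup\dK(F,N)\le(9+B_0)\theta$. As $\theta$ is arbitrary, $F\limd N$.

For the converse, suppose that $F\limd N$ and that $\E[(D_{j_n}F)^2]\ge\eta^2>0$ along a subsequence. Label the units so that $\beta^{(n)}_j$ is nonincreasing in $j$. Passing to a further subsequence, we may assume $\beta^{(n)}_j\to\beta_j^*$ for each $j$, where $\sum_j(\beta_j^*)^2\le B_0^2$. Choose $k_n\to\infty$ so slowly that $\sum_{j\le k_n}|\beta_j^{(n)}-\beta_j^*|\to0$. Take $\theta_n=B_0/\sqrt{k_n}$, and let $J_n,m_n,\overline v_n$ be the corresponding objects. Since $\beta_j^{(n)}\le B_0/\sqrt j$, we have $J_n\subseteq[k_n]$.

Along a further subsequence, $m_n\limd m_\infty$ and $\overline v_n\to v_\infty\in[0,1]$. Then $F\limd m_\infty+\sqrt{v_\infty}N$. This follows from Lemma \ref{split} if $v_\infty>0$, and from $\norm{F-m_n}_2^2=\overline v_n$ if $v_\infty=0$. Comparing characteristic functions shows that $m_\infty\sim N(0,1-v_\infty)$.

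Fix $k$ and $t>0$, and expand $m_n$ as in \eqref{eq:clark}. Bound the terms with $j\le k$ by $\beta_j^{(n)}$, and apply Hoeffding's lemma to the others. This gives
\[
\log\E e^{tm_n}\le t\sum_{j\le k}\beta_j^{(n)}+\frac{t^2}8\sum_{k<j\le k_n}(\beta_j^{(n)})^2 .
\]
By Fatou's lemma,
\[
\frac{(1-v_\infty)t^2}2\le t\sum_{j\le k}\beta_j^*+\frac{t^2}8\sum_{j>k}(\beta_j^*)^2 .
\]
Divide by $t^2$, let $t\to\infty$, and then let $k\to\infty$. We get $v_\infty=1$, so $\Var(m_n)\to0$.

On the other hand, $j=j_n$ has $\beta_j^{(n)}\ge\eta$, so $j\in J_n$ for large $n$ and $D_jm_n=\E[D_jF\mid W_{J_n}]$. For $i\notin J_n$ we have $H_{ji}\le\beta_i^{(n)}\le\theta_n$. The conditional form of \eqref{eq:clark} gives
\[
\E[(D_jF)^2]-\E[(D_jm_n)^2]=\E\Var(D_jF\mid W_{J_n})\le\sum_{i\notin J_n}H_{ji}^2\le\theta_nB_0 .
\]
Conditioning on all treatments but $W_j$ now shows that $\Var(m_n)\ge s^2\E[(D_jm_n)^2]\ge s^2(\eta^2-\theta_nB_0)$. This is a contradiction.
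\end{proof}

\begin{lemma}\label{moments}
Give every unit the function $f^\circ$. If $\sqrt n(\hat\tau_n-\overline\tau_n)$ converges in distribution along a subsequence, then $\sigma_n^2/n=C^2s^2|c|_2^2/(4n)$ converges along it to the second moment of the limit, which is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:test}, $\E[F_n^4]\le K\sigma_n^4$. The Paley--Zygmund inequality gives $\P(|F_n|\ge\sigma_n/2)\ge1/K$. By Lemma \ref{hajek}, $n(\hat\tau_n-\overline\tau_n)=F_n+O_p(1+\sigma_n/\sqrt n)$. Tightness therefore forces $\sigma_n=O(\sqrt n)$. Then $F_n/\sqrt n$ has the same limit law and has bounded fourth moments, so its second moments converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exact}(a)]
Assume (ii). Then $\sigma_n^2=O(n)$ by Lemma \ref{regular}. Consider any subsequence along which $\sigma_n^2/n\to V$. If $V>0$, Theorem \ref{Main} gives the limit $N(0,V)$. If $V=0$, Lemma \ref{hajek} and Chebyshev's inequality give the limit zero. This proves (i).

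Now assume (i), and give every unit the function $f^\circ$. Tightness and Lemma \ref{moments} give $|c|_2^2=O(n)$, and hence $|b|_2^2=O(n)$. Suppose that $\max_jc_j\ge\eta\sqrt n$ along a subsequence, for some $\eta>0$. Pass to a further subsequence with limit $N(0,V)$. Lemma \ref{moments} gives $\sigma_n^2/n\to V$, and $V>0$ because $|c|_2\ge\eta\sqrt n$. Thus part (b) applies along this subsequence and gives $\max_jc_j/\sigma_n\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Limit} and Corollary \ref{Random}}

For a kernel $\A$, write $(\A y)(u)=\int_0^1\A(u,v)y(v)\,dv$. Splitting $y$ and $\A y$ into positive and negative parts gives the standard bound
\begin{equation}\label{eq:cut}
\norm{(\A-\A')y}_1\le4\norm{\A-\A'}_\square\norm y_\infty .
\end{equation}

\begin{lemma}\label{graph}
Let $\A_n=\rho_n^{-1}G_n$. Suppose that $\norm{\A_n-\L}_\square\to0$ and $\lambda>0$ almost everywhere.
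\begin{enumerate}[label=(\alph*)]
\item We have $n^{-1}\sum_id_i^{-1/2}\to0$.
\item If $y_n\in\R^n$ are uniformly bounded and $\norm{y_n-y}_1\to0$, then $\norm{P^\top y_n-\L(y/\lambda)}_1\to0$. In particular, $\norm{c-q}_1\to0$, where $q=\L(1/\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_n=\A_n1$, which is the step function with values $\deg(i)/(n\rho_n)$. By \eqref{eq:cut}, $\norm{\lambda_n-\lambda}_1\to0$.

(a) Let $\eta_n$ be a step function whose $n$ values are independent uniform signs. Khintchine's inequality gives $\E\norm{\A_n\eta_n}_1\ge(3n\rho_n)^{-1/2}\int\sqrt{\lambda_n}$. On the other hand, for every $M>0$,
\[
\E\norm{\A_n\eta_n}_1\le4\norm{\A_n-\L}_\square+\norm{\L-\L\wedge M}_1+M/\sqrt n ,
\]
so the left side tends to zero. Since $\int\sqrt{\lambda_n}\to\int\sqrt\lambda>0$, we get $n\rho_n\to\infty$. As $\lambda>0$ almost everywhere, the degrees $n\rho_n\lambda_n$ tend to infinity in measure. This proves (a).

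(b) We have $P^\top y_n=\A_n(y_n/\lambda_n)$, where the ratio is set to zero if $\lambda_n=0$. Fix $\varepsilon>0$, and let $z_n=y_n/(\lambda_n\vee\varepsilon)$ and $z=y/(\lambda\vee\varepsilon)$. Assume without loss of generality that $|y_n|\le1$. By symmetry of the kernels,
\[
\norm{P^\top y_n-\A_nz_n}_1\le\operatorname{Leb}\{\lambda_n<\varepsilon\},\qquad\norm{\L(y/\lambda)-\L z}_1\le\operatorname{Leb}\{\lambda<\varepsilon\}.
\]
The functions $z_n$ are bounded by $1/\varepsilon$ and converge to $z$ in measure. Hence
\[
\norm{\A_nz_n-\L z}_1\le\frac4\varepsilon\norm{\A_n-\L}_\square+\int\lambda|z_n-z|\to0 .
\]
Thus $\limsup\norm{P^\top y_n-\L(y/\lambda)}_1\le2\operatorname{Leb}\{\lambda\le\varepsilon\}$, which tends to zero with $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limit}]
Condition \ref{UI} implies statement (ii) of Theorem \ref{Exact}(a). By the proof of that result, \eqref{eq:CLT} follows once we show $\sigma_n^2/n\to V$. Write
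\[
a_i(x)=\frac{f_i(1,x)}\pi+\frac{f_i(0,x)}{1-\pi},\qquad\delta_i(x)=f_i(1,x)-f_i(0,x),\qquad\overline a_n=\frac1n\sum_i\E a_i(R_i).
\]
Checking the cases $W_i=0$ and $W_i=1$ gives
\begin{equation}\label{eq:decomp}
F^{\HT}=\sum_i\{Z_ia_i(R_i)+\delta_i(R_i)\}-n\overline\tau_n,\qquad F^{\Haj}=F^{\HT}-\overline a_n\sum_iZ_i .
\end{equation}

\emph{Kernel limits.} Label the units as in Definition \ref{def:kernel}. Following \citet{LW}, define the linear coefficients
\[
\psi_j=a_j(\pi)+\sum_iP_{ij}\delta_i'(\pi).
\]
Let $e_j=\norm{D_jF^{\HT}-\psi_j}_2$, $r_i=d_i^{-1/2}$ and $t_j=\sum_iP_{ij}r_i$. Note that $\norm{R_i-\pi}_2\le r_i$ for every $i$. By \eqref{eq:decomp},
\[
D_jF^{\HT}=a_j(R_j)+\sum_{i\sim j}\{Z_iD_ja_i(R_i)+D_j\delta_i(R_i)\}.
\]
For $i\sim j$, $D_ja_i(R_i)$ is the increment of $a_i$ over an interval of length $P_{ij}=1/d_i$ that has $R_i$ as an endpoint. Since $a_i'$ is Lipschitz, $\norm{D_ja_i(R_i)-P_{ij}a_i'(\pi)}_2\le KP_{ij}r_i$. The same bound holds for $\delta_i$. Also, by independence,
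\[
\Big\|\sum_iZ_iP_{ij}a_i'(\pi)\Big\|_2^2\le K\sum_iP_{ij}^2\le Kt_j .
\]
Therefore $e_j\le K(r_j+t_j+\sqrt{t_j})$. Since $\sum_jt_j\le\sum_ir_i$, Lemma \ref{graph}(a) and the Cauchy--Schwarz inequality give $n^{-1}\sum_je_j\to0$. We also have $e_j\le Kb_j$, so for every $M$,
\[
\frac1n\sum_je_j^2\le\frac{KM}n\sum_je_j+\frac Kn\sum_jb_j^2\,1\{b_j>M\}.
\]
By Condition \ref{UI}, the left side tends to zero. Then \eqref{eq:clark} gives $\norm{F^{\HT}-\sum_j\psi_jZ_j}_2=o(\sqrt n)$.

It remains to find the limit of $\psi$. As Park and Wager observe, Definition \ref{def:kernel} implies $L^1$ convergence of the derivatives at $\pi$. Indeed, for each $f\in\F$, the derivative is within $C\varepsilon$ of the difference quotient over $[\pi,\pi+\varepsilon]$, and these quotients converge in $L^1$. Lemma \ref{graph}(b) now gives $\psi\to\mathcal R+\mathcal Q$ in $L^1$. Since $|\psi_j|\le Kb_j$, Condition \ref{UI} upgrades this to convergence in $L^2$. Hence $\Var(F^{\HT})/n\to V^{\HT}<\infty$. Lemma \ref{graph}(a) also gives $\overline a_n\to\int\mathcal R$, so \eqref{eq:decomp} yields $\Var(F^{\Haj})/n\to V^{\Haj}<\infty$.

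\emph{Local limits.} Give the units independent uniform arrival times, and apply \eqref{eq:clark} with the units taken in order of arrival. If unit $j$ arrives at time $t$, then the set $S$ of earlier units contains each other unit independently with probability $t$. The square of $\E[D_jF_n\mid W_S]$ has the same mean as the product of two copies of $D_jF_n$ that share only the treatments in $S$. Since $D_jF_n$ does not depend on $W_j$, averaging over the arrival times gives
\[
\frac{\sigma_n^2}n=\frac1n\sum_js^2\int_0^1\E\big[D_jF_n(W)\,D_jF_n(W^t)\big]dt .
\]
For the HT estimator, the $j$th summand is a continuous function of the marked ball of radius two around $j$, and it is at most $Kb_j^2$. Local convergence and Condition \ref{UI} therefore give $\sigma_n^2/n\to V^{\HT}<\infty$.

For the H\'ajek estimator, $D_jF^{\Haj}=D_jF^{\HT}-\overline a_n$, and $\overline a_n\to\overline a$ by local convergence. Expanding the product introduces the additional terms $\E[D_jF^{\HT}]$. These are continuous functions of the same balls and are bounded by $Kb_j$, so the same argument gives $\sigma_n^2/n\to V^{\Haj}<\infty$.

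\emph{Necessity.} Give every unit the function $f^\circ$, and let $I_n$ be uniform on $[n]$. Then $c_{I_n}$ converges in distribution to a variable $c_\infty$. In the kernel case, $c_\infty=q(U)$ with $U$ uniform on $[0,1]$, by Lemma \ref{graph}(b). In the local case, $c_\infty=c_o$. In the first case $\mathcal R=0$ and $\mathcal Q=Cq/2$, and in the second $\overline a=0$ and $\xi=Cc_o/2$. So in both cases
\[
V^{\HT}=V^{\Haj}=C^2s^2\,\E[c_\infty^2]/4 .
\]
If \eqref{eq:CLT} holds for either estimator, Lemma \ref{moments} gives $\E[c_{I_n}^2]\to\E[c_\infty^2]<\infty$. Nonnegative variables that converge in distribution, with means converging to the finite mean of the limit, are uniformly integrable. Applying this to $c_{I_n}^2$ gives Condition \ref{UI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Random}]
Lemma 1 of \citet{PW} states that, in either regime for $\rho_n$, the populations almost surely satisfy Definition \ref{def:kernel} when the units are sorted by $U_i$. By Lemma \ref{graph}(b), $\norm{c-q}_1\to0$ almost surely under this labeling. Also $q\in L^2$, by \eqref{eq:qbar} and $\underline\lambda\le\lambda$. We will show that
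\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\E\norm c_2^2\le\norm q_2^2 .
\end{equation}
Convergence in measure together with \eqref{eq:limsup} gives $\E\norm{c-q}_2^2\to0$. Every subsequence then has a further subsequence along which $\norm{c-q}_2\to0$ almost surely. Along it Condition \ref{UI} holds almost surely, and Theorem \ref{Limit} gives the result.

To prove \eqref{eq:limsup}, we return to the original exchangeable labeling. We have
\[
\E\norm c_2^2=\E[c_1^2]\le\E[1/d_1]+(n-1)(n-2)\,\E[P_{21}P_{31}],
\]
where we used $\sum_jP_{ij}^2\le1/d_i$. The first term tends to zero by Lemma \ref{graph}(a) and bounded convergence. For the second, let $X_2,X_3$ count the neighbors of units $2,3$ in $\{4,\dots,n\}$. Then
\[
P_{21}P_{31}\le\frac{G_n(2,1)\,G_n(3,1)}{(1+X_2)(1+X_3)}.
\]
Given $U_1,U_2,U_3$, the two edges and the pair $(X_2,X_3)$ are independent. Moreover, $X_i$ is binomial with mean $\nu_n(U_i)$, where
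\[
\nu_n(v)=(n-3)\rho_n\lambda^{(n)}(v),\qquad\lambda^{(n)}(v)=\int_0^1\min\{\rho_n^{-1},\L(u,v)\}\,du .
\]
Note that $\lambda^{(n)}\ge\underline\lambda$, and that $\lambda^{(n)}\to\lambda$ and $\nu_n\to\infty$ almost everywhere.

A binomial variable $X$ with mean $\nu$ satisfies $\E[1/\{(X+1)\cdots(X+k)\}]\le\nu^{-k}$. We also have
\[
\frac1{(X+1)^2}\le\min\left\{\frac2{(X+1)(X+2)},\ \frac1{(X+1)(X+2)}+\frac3{(X+1)(X+2)(X+3)}\right\}.
\]
Hence $\norm{(1+X)^{-1}}_2\le\gamma(\nu)/\nu$, where $\gamma(\nu)^2=\min\{2,1+3/\nu\}$. The conditional Cauchy--Schwarz inequality now gives
\[
\E[P_{21}P_{31}]\le\frac1{(n-3)^2}\int_0^1\left(\int_0^1\frac{\L(u,v)\,\gamma(\nu_n(v))}{\lambda^{(n)}(v)}\,dv\right)^2du .
\]
By \eqref{eq:qbar} and dominated convergence, the outer integral tends to $\norm q_2^2$. This proves \eqref{eq:limsup}.
\end{proof}

\end{document}
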